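\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\wleft}{\mathit{left}}
\newcommand{\wright}{\mathit{right}}
\newcommand{\LSVR}{$\Phi$-LSVR}
\newcommand{\pair}{\langle G_r,G_b\rangle}

\title{One Drawing Decides Simultaneous Visibility\\ of Plane $st$-graphs with L-shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Two plane $st$-graphs with common vertices are to be drawn together, with
each vertex an L-shape of prescribed rotation, so that vertical
visibilities give one graph and horizontal visibilities give the other.
Evans, Liotta, and Montecchiani proved that the existence of such a
representation can be tested in cubic time, and that one can be
constructed in linear time when it exists. We give a short,
self-contained proof of their theorem. We compute a single candidate
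drawing and show, by moving an arbitrary representation along one axis at
a time, that the candidate is a representation whenever there is any.
The test therefore consists of inspecting the candidate. This takes
quadratic time by brute force and linear time by a sweep, which answers a
question of those authors.
\end{abstract}

\section{Introduction}

A \emph{simultaneous representation} of two graphs with common vertices
draws both graphs and uses the same geometric object for a vertex in the
two drawings. The objects are points in simultaneous embeddings
(see~\cite{BKR13} for a survey), and they are sets such as intervals in
simultaneous intersection representations~\cite{JL12}. A third option
starts from \emph{bar visibility representations}, where vertices are
horizontal segments and edges are vertical lines of
sight~\cite{RT86,TT86}, and uses horizontal lines of sight for a second
graph. Streinu and Whitesides~\cite{SW03} studied this setting for
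rectangles, and Evans, Liotta, and Montecchiani~\cite{ELM} introduced it
for L-shapes. Chugg, Evans, and Wong~\cite{CEW20} later showed that
recognition is NP-complete for both kinds of shapes if the graphs are
undirected.

We consider the problem of~\cite{ELM}. The input consists of a \emph{red}
plane $st$-graph $G_r=(V\cup\{s_r,t_r\},E_r)$, a \emph{blue} plane
$st$-graph $G_b=(V\cup\{s_b,t_b\},E_b)$, and a function
$\Phi:V\to\{\llcorner,\lrcorner,\urcorner,\ulcorner\}$. A \emph{\LSVR{}}
of $\pair$ draws each $v\in V$ as an L-shape with rotation $\Phi(v)$.
The shapes must be pairwise disjoint, their horizontal bars must represent
$G_r$ with edges directed upward, and their vertical bars must represent
$G_b$ with edges directed rightward. Both embeddings must be preserved.
We prove the following.

\begin{theorem}\label{th:main}
Let $G_r$ and $G_b$ be plane $st$-graphs that have distinct sources and
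sinks and share the set $V$ of their $n$ other vertices, and let
$\Phi:V\to\{\llcorner,\lrcorner,\urcorner,\ulcorner\}$. One can decide in
$O(n)$ time whether $\pair$ has a \LSVR{}, and construct one in $O(n)$
time if it does.
\end{theorem}

With $O(n^3)$ time for the decision, this is the main theorem
of~\cite{ELM}, and we know of no other proof of it. The proof there shows
that a \LSVR{} exists exactly when the union of the two graphs has a
certain topological drawing, called a $\Phi$-transversal. It then finds
the only possible route of each blue edge through the red faces, using six
rules, and examines all pairs of routes for crossings. Our proof needs
neither transversals nor routes. Its main observation is that a horizontal
line visits the red faces in the order of the dual graph. Hence each
vertical bar can be moved to the abscissa given by the number of its red
face, and the order of the shapes along every horizontal line stays the
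same. After this is done for both axes, only the order of corners that
received the same number remains to be chosen.

Several ingredients are borrowed. The candidate is essentially the output
of the drawing algorithm of~\cite{ELM}, which superimposes two
Tamassia--Tollis representations~\cite{TT86} and perturbs them by
topological numberings. For the perturbation we use the left-first order
known from dominance drawings~\cite{DTT92}. Changing abscissae while
keeping the order in every row is also a familiar device; see, e.g.,
Biedl~\cite{Biedl13}. Our contribution is the direct proof that the
candidate succeeds whenever any drawing does, and the resulting test. No
result of~\cite{ELM} is used.

Section~\ref{se:prelim} fixes the model and proves two standard lemmas.
Section~\ref{se:char} characterizes the representable pairs.
Section~\ref{se:test} derives Theorem~\ref{th:main}, and
Section~\ref{se:final} closes with remarks.

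\section{Preliminaries}\label{se:prelim}

A \emph{plane $st$-graph} $G$ is a simple acyclic plane digraph with one
source $s$ and one sink $t$, its \emph{poles}, both on the outer face. As
usual, the outer face counts as two faces, the \emph{left} and the
\emph{right outer face}. The \emph{dual} of $G$ has an edge from
$\wleft(e)$ to $\wright(e)$ for every edge $e$, where these are the faces
on the two sides of $e$. We use the following textbook
facts~\cite{DETT99,RT86,TT86}.
\begin{itemize}
\item[\bf f1.] The dual is acyclic. Its only source is the left outer face
and its only sink is the right outer face.
\item[\bf f2.] Around a vertex $v\ne s,t$, two faces $\wleft(v)$ and
$\wright(v)$ separate the incoming edges from the outgoing edges. For a
pole $v$, let $\wleft(v)$ and $\wright(v)$ be the two outer faces. The
duals of the incoming edges of $v\neq s$, taken from left to right, form a
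directed path from $\wleft(v)$ to $\wright(v)$. So do the duals of the
outgoing edges of $v\ne t$.
\item[\bf f3.] An inner face $f$ is bounded by a directed \emph{left path}
and a directed \emph{right path}, with a common origin and a common
destination. The left (right) outer face has only a right (left) path,
which goes from $s$ to $t$. The edges and internal vertices of the right
path of $f$ are the edges and non-pole vertices $z$ with $\wleft(z)=f$,
and symmetrically for the left path.
\end{itemize}
A \emph{topological numbering} of a digraph is a numbering of its vertices
that increases along every edge. A \emph{face numbering} of $G$ is a
topological numbering $X$ of the dual that is a bijection onto some set
$\{0,\dots,p\}$.

\paragraph{The model.}
A \emph{visibility} between two horizontal bars is a vertical strip of
width $\epsilon$ that has its bottom and top sides on these bars and whose
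interior meets no bar. In a \emph{bar visibility representation} of $G$,
the vertices are disjoint horizontal bars, there is a visibility from $u$
up to $v$ if and only if $(u,v)$ is an edge, and the bars together with
one visibility per edge realize the embedding of $G$. Representations by
vertical bars are defined analogously. As in~\cite{ELM}, $\epsilon$ is one
fixed positive number, so narrower gaps are not visibilities. By scaling
we take $\epsilon=1/2$.

An L-shape $\ell_v$ consists of a horizontal and a vertical bar that meet
at a \emph{corner}. Each bar \emph{points} from the corner to its
\emph{free end}. Again as in~\cite{ELM}, the poles $s_r,t_r,s_b,t_b$ of a
\LSVR{} are single bars around the drawing. They lie, in this order, on
the bottom, top, left, and right side of a rectangle, the \emph{frame},
whose interior contains all L-shapes.

A \emph{weak \LSVR{}} is defined like a \LSVR{}, with two relaxations.
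An edge is just a segment that joins interior points of its two bars and
otherwise avoids all bars, and nothing is required of non-adjacent
vertices. Replacing each visibility by its middle segment turns a \LSVR{}
into a weak one.\footnote{It does not matter whether bars of the other
color count as obstacles. A vertical bar that meets a red edge cannot
contain an end of that edge, since the shapes are disjoint. So its corner
lies on the edge, and the edge is blocked by a horizontal bar as well.}

\paragraph{Columns and gutters.}
Fix $\delta=1/5$. For an integer $i$, \emph{column $i$} is the closed strip
$i+\delta\le x\le i+1-\delta$, and \emph{gutter $i$} is the open strip
$i-\delta<x<i+\delta$. Columns are wider than $\epsilon$ and gutters are
narrower. Given a face numbering $X$, a vertex or edge $z$ \emph{covers}
$i$ if $X(\wleft(z))\le i<X(\wright(z))$. The first lemma is the
construction of~\cite{RT86,TT86}, with some slack at the ends of the bars.

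\begin{lemma}\label{le:columns}
Let $G$ be a plane $st$-graph with a face numbering $X$ onto
$\{0,\dots,p\}$.
\begin{itemize}
\item[(i)] For $0\le i<p$, the vertices and edges that cover $i$ form a
directed path $P_i$ from $s$ to $t$.
\item[(ii)] Draw the vertices as disjoint horizontal bars whose heights are
a topological numbering of $G$. Suppose that each bar spans the columns
covered by its vertex and misses all other columns. Then the bars form a
bar visibility representation of $G$, with each edge $e$ drawn inside
column $X(\wleft(e))$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Both poles cover $i$. By {\bf f2}, a vertex that covers $i$ has exactly
one incoming edge that covers $i$ (unless it is $s$) and exactly one such
outgoing edge (unless it is $t$). Any other vertex has no such edge. Since
$G$ is acyclic, the claim follows.

(ii) From bottom to top, column $i$ meets the bars of $P_i$ in the order of
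the path. So each edge $e$ has a visibility inside column $X(\wleft(e))$.
By {\bf f2}, these visibilities appear along each bar in the left-to-right
order given by the embedding. Conversely, no visibility fits inside a
gutter, so every visibility joins consecutive vertices of some $P_i$.\qed
\end{proof}

\begin{lemma}\label{le:leftfirst}
In linear time one can order the vertices of a plane $st$-graph so that
every edge goes forward, and so that $u$ precedes $v$ whenever
$\wright(u)=\wleft(v)$.
\end{lemma}
\begin{proof}
Start with the list $(s,t)$ and visit the faces, except the right outer
one, in a topological order of the dual. At a face $f$, insert the internal
vertices of its right path, in order, immediately before the destination
of $f$. We claim that, once $f$ is visited, its right path appears in the
list in the correct order. This is clear for the left outer face. If $f$
is an inner face, each edge of its left path lies on the right path of an
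earlier face, so the left path is already listed in the correct order. The
new vertices thus follow the origin and all internal vertices of the left
path, and they precede the destination. This proves the claim and, by
{\bf f3}, both required properties.\qed
\end{proof}

We call the order of Lemma~\ref{le:leftfirst} \emph{left-first}.

\section{Characterization}\label{se:char}

Blue edges are directed rightward, so $\wleft_b(v)$ is the blue face above
$v$ and $\wright_b(v)$ is the one below. Fix a face numbering $X$ of $G_r$
onto $\{0,\dots,p\}$. Fix also a face numbering $Y$ of the mirror image of
$G_b$ onto $\{0,\dots,q\}$, so that $Y$ increases from bottom to top.
Exchanging the two axes exchanges the two colors, and also $X$ and $Y$.

As in~\cite{ELM}, $\Phi$ selects for each $v\in V$ the red and the blue
face on the side of its corner. Namely, $f_r(v)=\wleft_r(v)$ if the
horizontal bar of $v$ points right, and $f_r(v)=\wright_r(v)$ otherwise.
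Likewise, $f_b(v)=\wright_b(v)$ if the vertical bar points up, and
$f_b(v)=\wleft_b(v)$ otherwise.

\begin{definition}\label{de:grid}
Let $\alpha,\beta:V\to(-\delta,\delta)$ be injective functions, called
\emph{offsets}. In the \emph{grid drawing} $\Gamma(\alpha,\beta)$, the
corner of $v\in V$ has coordinates
\[
x(v)=X(f_r(v))+\alpha(v),\qquad y(v)=Y(f_b(v))+\beta(v).
\]
The horizontal bar of $v$ ends at abscissa $X(\wright_r(v))-\delta$ if it
points right, and at $X(\wleft_r(v))+\delta$ if it points left. The
vertical bar ends at ordinate $Y(\wleft_b(v))-\delta$ if it points up, and
at $Y(\wright_b(v))+\delta$ if it points down. The frame is
$[-\delta,p+\delta]\times[-\delta,q+\delta]$. The red poles span the
abscissae $[\delta,p-\delta]$ and the blue poles span the ordinates
$[\delta,q-\delta]$. The drawing is \emph{valid} if:
\begin{itemize}
\item[\bf c1.] For $u,v\in V$, we have $y(u)<y(v)$ if $(u,v)$ is a red
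edge, and $x(u)<x(v)$ if $(u,v)$ is a blue edge.
\item[\bf c2.] The L-shapes are pairwise disjoint.
\end{itemize}
\end{definition}

Let $n_r(v)$ and $n_b(v)$ be the ranks of $v$ among the vertices of $V$ in
left-first orders of $G_r$ and $G_b$. The \emph{canonical drawing}
$\Gamma^*$ is the grid drawing with offsets
\[
\alpha^*(v)=\delta\,n_b(v)/(n+1),\qquad
\beta^*(v)=\delta\,n_r(v)/(n+1).
\]

\begin{theorem}\label{th:char}
The pair $\pair$ has a \LSVR{} if and only if $\Gamma^*$ is valid. In that
case $\Gamma^*$ is a \LSVR{}.
\end{theorem}

Sufficiency is immediate. In a grid drawing, each horizontal bar spans the
columns covered by its vertex and misses the others, and no vertical bar
meets a column. If the drawing is valid, Lemma~\ref{le:columns}(ii) shows
that the horizontal bars represent $G_r$. By symmetry, the vertical bars
represent $G_b$.

Necessity follows from the next two lemmas, since every \LSVR{} yields a
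weak one.

\begin{lemma}\label{le:straighten}
If $\pair$ has a weak \LSVR{}, then some grid drawing is valid.
\end{lemma}
\begin{proof}
Take a weak \LSVR{}. Its horizontal bars and red edges cut the interior of
the frame into open regions, which we identify with the faces of $G_r$. We
make two observations.
\begin{itemize}
\item[(a)] If a point of face $f$ lies to the left of a point of face $g$
at the same height, then $X(f)\le X(g)$. Indeed, after a slight vertical
shift, the segment between the points misses all horizontal bars. It then
passes from $f$ to $g$ by crossing red edges from left to right.
\item[(b)] For $v\in V$, the left end of the horizontal bar of $v$ is
surrounded by $\wleft_r(v)$ and its right end by $\wright_r(v)$. Apart from
the corner, the vertical bar of $v$ meets no horizontal bar and no red
edge, so it lies in $f_r(v)$.
\end{itemize}

Choose an offset $\alpha$ that orders $V$ by the abscissae of the corners,
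breaking ties arbitrarily. Keep all ordinates, and give the bars and the
frame the abscissae prescribed by Definition~\ref{de:grid} for $\alpha$.
We claim that \emph{the L-shapes remain disjoint and keep their order along
every horizontal line}.

Suppose that a horizontal line meets $\ell_u$ to the left of $\ell_v$. Let
$a$ be the last point of $\ell_u$ on the line and $b$ the first point of
$\ell_v$. Let $f$ be the red face just to the right of $a$, and $g$ the one
just to the left of $b$. By (a), $X(f)\le X(g)$. The point $a$ either lies
on the vertical bar of $u$ or is the free right end of its horizontal bar.
By (b), its new abscissa is $X(f)+\alpha(u)$ in the first case and
$X(f)-\delta$ in the second. Likewise, the new abscissa of $b$ is
$X(g)+\alpha(v)$ if $b$ lies on the vertical bar of $v$, and $X(g)+\delta$
otherwise. If both points lie on vertical bars, then $\alpha(u)<\alpha(v)$
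by the choice of $\alpha$. So in all cases $a$ stays strictly to the left
of $b$, which proves the claim.

By the claim, every blue edge can be redrawn at its old height. The order
of the edges along each vertical bar is unchanged, and hence so is the blue
embedding. The heights of the horizontal bars are still a topological
numbering of $G_r$. Thus Lemma~\ref{le:columns}(ii) redraws the red edges,
with the correct embedding, inside the columns, where there are no vertical
bars. We have obtained another weak \LSVR{}.

Now apply the same operation to this representation with the axes
exchanged. It keeps the abscissae of the bars and gives them the ordinates
prescribed for some offset $\beta$. The result is a weak \LSVR{} whose bars
are those of $\Gamma(\alpha,\beta)$, and so {\bf c1} and {\bf c2} hold.\qed
\end{proof}

\begin{lemma}\label{le:ties}
If some grid drawing $\Gamma$ is valid, then $\Gamma^*$ is valid.
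\end{lemma}
\begin{proof}
Let $(u,v)$ be a blue edge with $u,v\in V$. Condition {\bf c1} for $\Gamma$
gives $X(f_r(u))\le X(f_r(v))$, and we have $\alpha^*(u)<\alpha^*(v)$. Hence
$x(u)<x(v)$ in $\Gamma^*$. Red edges are symmetric, so $\Gamma^*$ satisfies
{\bf c1}.

Suppose that two shapes $\ell_u$ and $\ell_v$ meet in $\Gamma^*$. Then their
projections overlap on both axes. Call $u$ and $v$ \emph{horizontally
opposed} if $f_r(u)=f_r(v)$ and their horizontal bars point in opposite
directions. Define \emph{vertically opposed} in the same way, using $f_b$
and the vertical bars.

\smallskip\noindent
\emph{The pair is not opposed in both ways.} Otherwise, name the vertices
so that the horizontal bar of $u$ points left. Then
$\wright_r(u)=\wleft_r(v)$, so $n_r(u)<n_r(v)$ by
Lemma~\ref{le:leftfirst}, and $y(u)<y(v)$ in $\Gamma^*$. If the vertical
bar of $u$ points down, then that of $v$ points up, and the
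$y$-projections are disjoint. If it points up, then
$\wright_b(u)=\wleft_b(v)$, so $n_b(u)<n_b(v)$ and $x(u)<x(v)$ in
$\Gamma^*$. Now the $x$-projections are disjoint. Both cases are
impossible.

\smallskip\noindent
\emph{Unless the pair is horizontally opposed, $y(u)$ and $y(v)$ have the
same order in $\Gamma$ and $\Gamma^*$.} A horizontal bar that meets a
column spans it. One that meets a gutter spans both adjacent columns,
unless its corner lies in that gutter, in which case it spans the column
toward which it points. Since the $x$-projections overlap and the pair is
not horizontally opposed, $u$ and $v$ therefore cover a common column. By
Lemma~\ref{le:columns}(i) a directed red path joins them, and {\bf c1}
forces their vertical order in both drawings. Symmetrically, unless the
pair is vertically opposed, $x(u)$ and $x(v)$ have the same order in both
drawings.

\smallskip
Whether $\ell_u$ and $\ell_v$ meet depends only on how the coordinates of
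their corners and free ends compare. The offsets can affect just two of
these comparisons: $x(u)$ with $x(v)$ when $f_r(u)=f_r(v)$, and $y(u)$ with
$y(v)$ when $f_b(u)=f_b(v)$. The shapes are disjoint in $\Gamma$, so one of
the two comparisons differs between $\Gamma$ and $\Gamma^*$. By symmetry,
let it be the second. Then $f_b(u)=f_b(v)$ and the pair is horizontally
opposed. It is thus not vertically opposed, so the vertical bars point the
same way, and $x(u)$ and $x(v)$ have the same order in both drawings.

In other words, the rotations are $\{\lrcorner,\llcorner\}$ or
$\{\urcorner,\ulcorner\}$, both corners lie in one open square of side
$2\delta$, and all four bars extend beyond that square. Two such shapes
meet exactly when their $x$-projections overlap, no matter which corner is
higher. This depends only on the order of $x(u)$ and $x(v)$. So the shapes
also meet in $\Gamma$, a contradiction.\qed
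\end{proof}

This completes the proof of Theorem~\ref{th:char}.

\section{Testing Algorithm}\label{se:test}

Both graphs have $O(n)$ edges and faces. The face numberings, the
left-first orders, and hence the bars and edges of $\Gamma^*$ are computed
in $O(n)$ time. After scaling by $5(n+1)$, the coordinates of the bars are
integers of size $O(n^2)$. By Theorem~\ref{th:char}, it remains to check
{\bf c1}, which takes constant time per edge, and {\bf c2}, which takes
constant time per pair of vertices. \emph{This proves the theorem
of~\cite{ELM}, with an $O(n^2)$-time test.} The next lemma is needed only
to obtain the linear bound in Theorem~\ref{th:main}.

\begin{lemma}\label{le:sweep}
If $\Gamma^*$ satisfies {\bf c1}, then {\bf c2} can be checked in $O(n)$
time.
\end{lemma}
\begin{proof}
No two corners share a coordinate. So {\bf c2} fails exactly when the
vertical bar of some $u$ meets the horizontal bar of some $v\ne u$. Let
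$f=f_r(u)$ and $i=X(f)$, so that the vertical bar of $u$ lies in gutter
$i$. The horizontal bar of $v$ meets this gutter only if it
\emph{traverses} it, meaning that $v$ covers both $i-1$ and $i$, or if
$f_r(v)=f$. We handle the two possibilities in turn.

\smallskip\noindent
{\bf Phase 1: traversing bars.} These exist only if $f$ is an inner face.
In that case $P_{i-1}$ contains the left path of $f$, and $P_i$ contains
its right path. So the origin and the destination of $f$ traverse gutter
$i$. Every traversing vertex lies on $P_i$, and no internal vertex of the
right path covers $i-1$. By {\bf c1}, no traversing bar has a height
strictly between those of the origin and the destination, whereas the
corner of $u$ does. It therefore suffices to test the vertical bar of $u$
against these two bars.

\smallskip\noindent
{\bf Phase 2: corners in the same gutter.} Sort the ends of all vertical
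bars by height, using radix sort, and sweep a horizontal line upward. For
each gutter, keep a doubly linked list of the up-pointing bars in it that
meet the line, ordered from left to right. When the line reaches the corner
of $v$, consider the list of the gutter containing that corner. Suppose
that the horizontal bar of $v$ points right; the other case is symmetric.
This bar meets a listed bar if and only if it meets the last one, and then
we reject. Otherwise all listed bars lie to the left of the corner, so if
the vertical bar of $v$ points up we append it to the list. A bar is
deleted when the line reaches its free end. Each event takes constant time.
A downward sweep deals with the down-pointing bars in the same way.\qed
\end{proof}

\section{Final Remarks and Open Problems}\label{se:final}

Lemma~\ref{le:straighten} starts from a weak representation. Hence a pair
has a \LSVR{} as soon as it has a weak one, and Theorem~\ref{th:main} holds
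in the weak model too. We make no claim about the different model in which
arbitrarily narrow gaps count as visibilities and must correspond to edges.

The left-first orders cannot be replaced by arbitrary topological orders.
Let each graph consist of two paths of length two between its poles, one
through $u$ and one through $v$. Let $u$ be to the left of $v$ in $G_r$ and
below $v$ in $G_b$, with $\Phi(u)=\urcorner$ and $\Phi(v)=\llcorner$. The
canonical drawing is valid. However, $v$ may come first in a topological
order of either graph, and if it does so in both, the two shapes cross.

Of the three questions that close~\cite{ELM}, the first asks for a faster
test and is answered by Theorem~\ref{th:main}. The third, on undirected
graphs, is treated in~\cite{CEW20}. The second asks for the complexity of
the problem when the plane $st$-graphs are given but $\Phi$ may be chosen,
and we leave it open. Theorem~\ref{th:char} may be of use there, because
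$X$, $Y$, $\alpha^*$, and $\beta^*$ do not depend on $\Phi$. Each vertex
thus has four candidate shapes that are fixed in advance, and the task is
to select one per vertex subject to the pairwise conditions {\bf c1} and
{\bf c2}.

\begin{thebibliography}{10}

\bibitem{Biedl13}
T.~Biedl.
Transforming planar graph drawings while maintaining height.
arXiv:1308.6693, 2013.

\bibitem{BKR13}
T.~Bl\"asius, S.~G. Kobourov, and I.~Rutter.
Simultaneous embedding of planar graphs.
In R.~Tamassia, editor, \emph{Handbook of Graph Drawing and Visualization}.
CRC Press, 2013.

\bibitem{CEW20}
B.~Chugg, W.~S. Evans, and K.~Wong.
Simultaneous visibility representations of undirected pairs of graphs.
arXiv:2005.00937, 2020.

\bibitem{DETT99}
G.~Di~Battista, P.~Eades, R.~Tamassia, and I.~G. Tollis.
\emph{Graph Drawing: Algorithms for the Visualization of Graphs}.
Prentice Hall, 1999.

\bibitem{DTT92}
G.~Di~Battista, R.~Tamassia, and I.~G. Tollis.
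Area requirement and symmetry display of planar upward drawings.
\emph{Discrete Comput. Geom.}, 7:381--401, 1992.

\bibitem{ELM}
W.~S. Evans, G.~Liotta, and F.~Montecchiani.
Simultaneous visibility representations of plane $st$-graphs using L-shapes.
arXiv:1505.04388, 2015. (Our comparisons refer to this version.)

\bibitem{JL12}
K.~R. Jampani and A.~Lubiw.
The simultaneous representation problem for chordal, comparability and
permutation graphs.
\emph{J. Graph Algorithms Appl.}, 16(2):283--315, 2012.

\bibitem{RT86}
P.~Rosenstiehl and R.~E. Tarjan.
Rectilinear planar layouts and bipolar orientations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:343--353, 1986.

\bibitem{SW03}
I.~Streinu and S.~Whitesides.
Rectangle visibility graphs: Characterization, construction, and compaction.
In \emph{STACS 2003}, LNCS 2607, pages 26--37. Springer, 2003.

\bibitem{TT86}
R.~Tamassia and I.~G. Tollis.
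A unified approach to visibility representations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:321--341, 1986.

\end{thebibliography}

\end{document}
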